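\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{On holomorphic connections over simply connected projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Abstract.}
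Atiyah asked whether a vector bundle with a holomorphic connection on a compact K\"ahler manifold also has a flat one. On a simply connected manifold this would force the bundle to be trivial. We prove that it is trivial in rank at most three on every simply connected projective manifold, and in every rank on those which are birational to a diagonal quotient of a product of curves. The latter class contains the Fermat hypersurfaces of all degrees. In both cases we show that an unstable bundle with a connection, flat or not, produces a non-unitary variation of Hodge structure.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the relation between the fundamental group of a complex projective manifold $X$ and the holomorphic connections $\nabla:E\to E\otimes\Omega^1_X$ which are \emph{not assumed to be flat}. Such a connection exists exactly when the Atiyah class of $E$ vanishes, and then all real Chern classes of $E$ are zero, as they would be for a flat bundle. This led Atiyah \cite{At} to ask whether $E$ must carry a flat holomorphic connection.

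When $X$ is simply connected the question becomes: is $E$ trivial? The difficulty is that the holonomy of $\nabla$ is not homotopy invariant, so there is no evident way of using the hypothesis on $\pi_1(X)$. If $E$ is semistable it is known to be flat (see Subsection~\ref{ss:recall}). The whole problem is therefore to understand the \emph{unstable} bundles with a holomorphic connection.

\subsection{Manifolds with semipositive tangent bundle (after I.~Biswas and others)}

The second fundamental form of the maximal destabilizing subsheaf $F\subset E$ is a non-zero map $F\otimes T_X\to E/F$. Biswas \cite{Bi} observed that such a map cannot exist if all Harder--Narasimhan slopes of $T_X$ are non-negative. Positive answers to Atiyah's question are known for complex tori \cite{Ma}, for rationally connected varieties \cite{BdS}, and for K\"ahler manifolds with $c_1=0$ \cite{BD1,BD2}. Paul \cite{Pa} recently reduced the projective case to non-uniruled varieties.

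These arguments use positivity of $T_X$ or rational curves. They give no answer on a simply connected surface of general type, for instance on a smooth quintic in $\PP^3$.

\subsection{Manifolds with small fundamental group (this paper)}

We make no curvature assumption. Unstable bundles with a connection then do exist: the Hodge filtration destabilizes any variation of Hodge structure whose monodromy is not unitary. We prove in two situations that, conversely, an unstable bundle with a connection forces the existence of such a variation.

\subsubsection*{What happens in small rank?}

\begin{thm}\label{thm:rank}
For a projective manifold $X$ the following are equivalent:
\begin{itemize}
\item[$(A)$] some unstable bundle of rank at most $3$ on $X$ has a holomorphic connection;
\item[$(B)$] some unstable bundle of rank at most $3$ on $X$ has a flat holomorphic connection;
\item[$(C)$] $X$ carries a non-unitary variation of Hodge structure of rank at most $3$.
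\end{itemize}
\end{thm}

The variation in $(C)$ is not claimed to live on the bundle in $(A)$. We attach to $(E,\nabla)$ a graded sheaf $G$ with a field $\theta:G\to G\otimes\Omega^1$, as Simpson \cite{Si10} does for flat connections. The curvature of $\nabla$ survives in $\theta\wedge\theta$, and when this is non-zero non-abelian Hodge theory does not apply to $G$. In rank three we then extract from $G$ a line bundle of square zero mapping to $\Omega^1$, and build from it another Higgs bundle, which is integrable.

\subsubsection*{What happens in arbitrary rank?}

We call $X$ a \emph{product-quotient} if it is birational to $(C_1\times\dots\times C_n)/\Gamma$, where the $C_i$ are smooth projective curves and $\Gamma$ is a finite group acting on each $C_i$, and diagonally on the product.

\begin{thm}\label{thm:pq}
If $X$ is a product-quotient, then $(A)$, $(B)$ and $(C)$ are still equivalent when the bound on the rank is removed from all three.
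\end{thm}

\subsubsection*{What does this say about Atiyah's question?}

\begin{cor}\label{cor:atiyah}
Let $E$ be a vector bundle with a holomorphic connection $\nabla$ on a projective manifold $X$. Assume that $\rk E\leq3$, or that $X$ is a product-quotient.
\begin{itemize}
\item[$(1)$] If all variations of Hodge structure on $X$ are unitary, then $E$ admits a flat holomorphic connection.
\item[$(2)$] If all linear representations of $\pi_1(X)$ have finite image, then $\nabla$ itself is flat. In particular $(E,\nabla)$ is trivial when $X$ is simply connected.
\end{itemize}
\end{cor}

This applies in rank at most three to all smooth complete intersections of dimension at least two, and in every rank to Fermat hypersurfaces of dimension at least two. It also implies that a simply connected projective manifold whose tangent bundle has a direct summand of rank one is a product with $\PP^1$ (Corollary~\ref{cor:split}).

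We do \emph{not} settle the simply connected case of Atiyah's question in full. On a general $X$ our method stops at rank four, for the reason given in Remark~\ref{rem:limit}.

\subsection{Plan of the paper}

Section~\ref{sec:graded} constructs the graded object of a connection and treats the case where it is integrable. Section~\ref{sec:rank} treats, in any rank, the case where its pieces have rank one, and proves Theorem~\ref{thm:rank}. Theorem~\ref{thm:pq} is proved in Section~\ref{sec:pq}. Section~\ref{sec:app} contains the applications.

\subsection{Notation}

Manifolds are complex and connected, and representations are complex and finite dimensional. A \emph{connection} is a holomorphic connection, possibly non-flat. A \emph{variation} is a polarizable complex variation of Hodge structure; it is \emph{unitary} if its monodromy preserves a positive definite Hermitian form.

\medskip

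\noindent Degrees and slope stability refer to an ample class $H$, and \emph{unstable} means not semistable. Chern classes have real coefficients.

\section{The graded object of a connection}\label{sec:graded}

In this section we attach a semistable graded object to an irreducible connection on a surface. We begin with the known results that we use.

\subsection{Recollection on connections and Higgs bundles}\label{ss:recall}

A bundle with a connection on a projective manifold has vanishing Chern classes \cite{At}. A coherent sheaf with a connection is locally free, because its Fitting ideals are stable under all derivations. Hence every $(E,\nabla)$ is an iterated extension of \emph{irreducible} bundles with connection, meaning those with no proper non-zero $\nabla$-stable subsheaf.

\begin{thm}[{\cite[Theorem 2 and Section 3]{Si92}, \cite[Theorem 1.18]{DPS}, \cite[Theorem 1.1]{BG}}]\label{thm:nf}
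A bundle with vanishing Chern classes on a projective manifold is semistable if and only if it is nef. In that case it admits a flat holomorphic connection.
\end{thm}

For such bundles, semistability is thus independent of $H$, and it can be tested after pull-back by a surjective morphism.

A Higgs bundle is a bundle $G$ with an $\cO$-linear map $\theta:G\to G\otimes\Omega^1$ such that $\theta\wedge\theta=0$. It is \emph{graded} if $G=\bigoplus G^p$ and $\theta(G^p)\subset G^{p-1}\otimes\Omega^1$.

\begin{thm}[Simpson {\cite[Proposition 3.4]{Si88}, \cite[Corollaries 1.3, 4.2, 4.3]{Si92}}]\label{thm:simpson}
Let $X$ be a projective manifold of dimension $n\geq2$.
\begin{itemize}
\item[$(1)$] A stable Higgs bundle $G$ of rank $r$ satisfies $\big(2r\ch_2(G)-c_1(G)^2\big)\cdot H^{n-2}\leq0$.
\item[$(2)$] The stable graded Higgs bundles with $c_1\cdot H^{n-1}=\ch_2\cdot H^{n-2}=0$ are exactly the associated graded objects of irreducible variations. The variation is unitary if and only if $\theta=0$.
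\item[$(3)$] Let $Y\to X$ be a morphism of projective manifolds which is surjective on fundamental groups. A local system on $X$ whose pull-back to $Y$ underlies a variation does itself underlie a variation.
\end{itemize}
\end{thm}

By $(3)$, the existence of a non-unitary variation of given rank is a birational invariant.

\subsection{Maximal filtrations}\label{ss:max}

Let $(E,\nabla)$ be an irreducible bundle with connection, of rank $r$, on a smooth projective surface $S$.

\begin{defi}
A \emph{transverse filtration} of $E$ is a decreasing filtration $(F^p)_{p\in\mathbb Z}$ by saturated subsheaves, with $F^p=E$ for $p\ll0$ and $F^p=0$ for $p\gg0$, such that $\nabla F^p\subset F^{p-1}\otimes\Omega^1_S$. Its \emph{weight} is the integer
$$
w(F)=\sum_p\deg F^p\,.
$$
\end{defi}

The sum is finite because $\deg E=0$. If $F^p=F^{p-1}$, this subsheaf is $\nabla$-stable, so it is $0$ or $E$. Thus at most $r-1$ indices contribute to $w(F)$. The degrees of subsheaves of $E$ are bounded above, so there is a transverse filtration of largest weight. We call it \emph{maximal}.

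The sheaves $G^p=F^p/F^{p+1}$ are torsion free, and $\nabla$ induces $\cO_S$-linear maps $\theta:G^p\to G^{p-1}\otimes\Omega^1_S$. We put $G=\bigoplus G^p$. The map $\theta\wedge\theta:G^p\to G^{p-2}\otimes\Omega^2_S$ is induced by the curvature of $\nabla$. It vanishes if $\nabla$ is flat, and also if at most two of the $G^p$ are non-zero.

\begin{lem}\label{lem:graded}
Let $Q=\bigoplus Q^p$ be a torsion free sheaf with $\cO_S$-linear maps $\theta:Q^p\to Q^{p-1}\otimes\Omega^1_S$. For each $\theta$-stable subsheaf $I\subset Q$ there is a graded saturated $\theta$-stable subsheaf of the same rank and of degree at least $\deg I$.
\end{lem}

\begin{proof}
Let $I^p$ be the image in $Q^p$ of $I\cap\bigoplus_{q\geq p}Q^q$. Then $\bigoplus I^p$ is $\theta$-stable. It is the associated graded sheaf of a filtration of $I$, so it has the rank and degree of $I$. Take its saturation.
\end{proof}

For flat connections the next statement is due to Simpson \cite{Si10} on curves, and to Lan--Sheng--Zuo \cite{LSZ} and Langer \cite{La} in higher dimension; for the extremal point of view compare \cite{CW}. The modification in the proof is Simpson's. We give the argument to make clear that it does not use flatness.

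\begin{prop}\label{prop:max}
Let $F$ be a maximal filtration.
\begin{itemize}
\item[$(1)$] Every $\theta$-stable subsheaf of $G$ has degree at most $0$.
\item[$(2)$] We have $\deg F^p\geq0$ for all $p$. If $E$ is unstable, then $\deg F^p>0$ for some $p$.
\end{itemize}
\end{prop}

\begin{proof}
For $(1)$, by Lemma~\ref{lem:graded} it is enough to consider a graded saturated $\theta$-stable subsheaf $I=\bigoplus I^p$. Let $F'^{\,p+1}$ be the inverse image of $I^p$ in $F^p$. These subsheaves are saturated, and they form a decreasing filtration since $F'^{\,p+1}\subset F^p\subset F'^{\,p}$. The connection maps $F'^{\,p+1}$ to $F^{p-1}\otimes\Omega^1_S$, and the image in $G^{p-1}\otimes\Omega^1_S$ lies in $I^{p-1}\otimes\Omega^1_S$. So $F'$ is transverse. Its weight is $w(F)+\deg I$, whence $\deg I\leq0$.

For $(2)$, the subsheaf $\bigoplus_{q<p}G^q$ is $\theta$-stable of degree $-\deg F^p$, which gives the first claim. If $N\subset E$ is saturated of positive degree, the filtration $0\subset N\subset E$ is transverse and has positive weight. Hence $w(F)>0$.
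\end{proof}

\subsection{The integrable case}

\begin{prop}\label{prop:int}
Let $(E,\nabla)$ be irreducible and unstable. If $\theta\wedge\theta=0$ for some maximal filtration, then $S$ carries a non-unitary variation of rank at most $r$.
\end{prop}

\begin{proof}
Choose a maximal chain of graded saturated $\theta$-stable subsheaves of degree zero in $G$, and let $Q_1,\dots,Q_m$ be its successive quotients. By Proposition~\ref{prop:max}$(1)$ and Lemma~\ref{lem:graded}, each $Q_j$ is a stable Higgs sheaf of degree zero. Its double dual $\overline Q_j$ is a stable graded Higgs bundle, and $\overline Q_j/Q_j$ has finite length. Theorem~\ref{thm:simpson}$(1)$ and the Hodge index theorem give
$$
\ch_2(Q_j)\leq\ch_2(\overline Q_j)\leq\frac{c_1(Q_j)^2}{2\rk Q_j}\leq0\,.
$$
The numbers on the left add up to $\ch_2(E)=0$. So $\ch_2(\overline Q_j)=0$ for all $j$, and each $\overline Q_j$ comes from a variation.

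Suppose that all these variations are unitary. Then each $Q_j$ has zero Higgs field and, being stable, has only one non-zero graded piece. It follows that every $G^p$ has degree zero. This contradicts Proposition~\ref{prop:max}$(2)$.
\end{proof}

\section{Connections of small rank}\label{sec:rank}

We now allow $\theta\wedge\theta\neq0$. The inequality of Theorem~\ref{thm:simpson}$(1)$ is then unavailable. We replace it by an identity which uses the connection itself, and not only its graded object.

\subsection{A vanishing of Bott type}

The following lemma is a variant of Bott's vanishing theorem \cite{Bo}. The form $\varphi$ in it may have zeros and need not be closed.

\begin{lem}\label{lem:bott}
Let $(E,\nabla)$ be a bundle with connection on a smooth projective surface. Let $F\subset E$ be a subbundle, with second fundamental form $\sigma:F\to(E/F)\otimes\Omega^1$. Assume that locally $\sigma=u\otimes\varphi$, for a homomorphism $u:F\to E/F$ and a $1$-form $\varphi$. Then $c_1(F)^2=0$.
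\end{lem}

\begin{proof}
The smooth connection $D=\nabla+\bar\partial$ has curvature of type $(2,0)$. In a smooth splitting $E\cong F\oplus E/F$ it reads
$$
D=\begin{pmatrix}D_F&b\\ \sigma&D_{E/F}\end{pmatrix},
$$
where $b$ is a smooth $1$-form with values in $\Hom(E/F,F)$. The upper left block of $D^2$ is $D_F^2+b\wedge\sigma$. Therefore
$$
\tr(D_F^2)=\rho+\tau\,,\qquad \tau=-\tr(b^{0,1}\wedge\sigma)\,,
$$
with $\rho$ of type $(2,0)$ and $\tau$ of type $(1,1)$. On a surface $\rho\wedge\rho=\rho\wedge\tau=0$ for reasons of type. Moreover $\tau$ is locally divisible by $\varphi$, so $\tau\wedge\tau=0$. The square of a form representing $c_1(F)$ thus vanishes identically.
\end{proof}

\subsection{Line bundles of square zero in the cotangent bundle}

We use the Hodge index theorem in the following form. Let $h$ be a nef class with $h^2>0$ on a smooth projective surface, and let
$$
P=\{s\in H^{1,1}_{\mathbb R}\mid s^2\geq0,\ s\cdot h\geq0\}\,.
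$$
This cone contains the ample classes. Two non-zero elements of $P$ have non-negative product, and the product is zero only if they are proportional and of square zero.

\begin{lem}\label{lem:line}
Let $M$ be a line bundle on a smooth projective surface $S'$ with $c_1(M)\in P\setminus\{0\}$ and $c_1(M)^2=0$. If there is a non-zero map $\varphi:M\to\Omega^1_{S'}$, then $S'$ carries a non-unitary variation of rank $3$.
\end{lem}

\begin{proof}
Let $G=M\oplus\cO\oplus M^{-1}$, with the field $\theta$ whose components $M\to\cO\otimes\Omega^1_{S'}$ and $\cO\to M^{-1}\otimes\Omega^1_{S'}$ are both $\varphi$. Then $\theta\wedge\theta=0$, because $\varphi\wedge\varphi=0$. The proper non-zero graded saturated $\theta$-stable subsheaves are $M^{-1}$ and $\cO\oplus M^{-1}$. They have negative degree for any ample class, so $G$ is stable by Lemma~\ref{lem:graded}. Finally $c_1(G)=0$ and $\ch_2(G)=c_1(M)^2=0$, and Theorem~\ref{thm:simpson}$(2)$ applies.
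\end{proof}

\begin{rem}
This Higgs bundle is modelled on the symmetric square of Hitchin's uniformizing Higgs bundle \cite{Hi}. The lemma is close to Touzet's construction of transverse hyperbolic structures for foliations with pseudo-effective conormal bundle \cite{To}.
\end{rem}

\subsection{The case of a complete flag}

\begin{prop}\label{prop:flag}
Let $(E,\nabla)$ be irreducible and unstable, of any rank $r$, on a smooth projective surface $S$. Assume that the non-zero graded pieces of some maximal filtration $F$ all have rank one. Then $S$ carries a non-unitary variation of rank $3$.
\end{prop}

\begin{proof}
Number the filtration so that $E=F^0\supsetneq F^1\supsetneq\dots\supsetneq F^r=0$. It defines a rational section of the flag bundle of $E$, which becomes a morphism after a sequence of blow-ups $\mu:S'\to S$. We obtain a complete flag of subbundles $\widetilde F^p\subset\mu^*E$. It is transverse for $\mu^*\nabla$ on a dense open set, hence everywhere. Put
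$$
L_p=\widetilde F^p/\widetilde F^{p+1}\,,\qquad s_p=c_1(\widetilde F^p)\,,\qquad h=\mu^*H\,,\qquad d_p=s_p\cdot h\,.
$$
We have $s_0=s_r=0$. Since $h$ has degree zero on the exceptional curves, $d_p=\deg F^p$. By Proposition~\ref{prop:max} these numbers are non-negative and not all zero.

For $0<p<r$, the second fundamental form of $\widetilde F^p$ factors as
$$
\widetilde F^p\twoheadrightarrow L_p\overset{\theta_p}{\longrightarrow}L_{p-1}\otimes\Omega^1_{S'}\hookrightarrow(\mu^*E/\widetilde F^p)\otimes\Omega^1_{S'}\,,
$$
and $\theta_p\neq0$ because $E$ is irreducible. Locally $\theta_p$ is a single $1$-form, so Lemma~\ref{lem:bott} gives $s_p^2=0$. In particular all the $s_p$ belong to $P$. Now
$$
0=2\ch_2(\mu^*E)=\sum_{p=0}^{r-1}(s_p-s_{p+1})^2=-2\sum_{p=0}^{r-1}s_p\cdot s_{p+1}\,.
$$
Each product in the last sum is non-negative, so each is zero. Thus $s_p$ and $s_{p+1}$ are linearly dependent for every $p$.

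Let $p$ be the largest index at which $d_p$ attains its maximum. Then $0<p<r$ and $s_p\neq0$, and we get $s_{p\pm1}=(d_{p\pm1}/d_p)\,s_p$. The line bundle $M=L_p\otimes L_{p-1}^{-1}$ therefore satisfies
$$
c_1(M)=2s_p-s_{p+1}-s_{p-1}=\frac{2d_p-d_{p+1}-d_{p-1}}{d_p}\,s_p\,.
$$
The coefficient is positive, as $d_{p+1}<d_p$ and $d_{p-1}\leq d_p$. So $c_1(M)$ is a non-zero element of $P$ of square zero, and $\theta_p$ is a non-zero map $M\to\Omega^1_{S'}$. Lemma~\ref{lem:line} gives a non-unitary variation of rank $3$ on $S'$, hence on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Each of the three conditions holds for $X$ if and only if it holds for $X\times\PP^1$. Indeed $\pi_1$ is unchanged, and a bundle with connection on $X\times\PP^1$ is trivial on the fibres $\PP^1$, hence is the pull-back of its restriction to $X\times\{0\}$. We may thus assume $\dim X\geq2$.

$\bullet~(C)\Rightarrow(B)$: A non-unitary variation has an irreducible non-unitary summand. Its graded Higgs bundle is stable and has at least two non-zero pieces. The lowest one is $\theta$-stable, so it has negative degree. It is a quotient of the underlying flat bundle, which is therefore unstable.

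$\bullet~(B)\Rightarrow(A)$ is clear.

$\bullet~(A)\Rightarrow(C)$: Let $(E,\nabla)$ be unstable. Take $H$ very ample and let $S\subset X$ be a surface cut out by general members of $|H|$. A destabilizing subsheaf of $E$ restricts to a destabilizing subsheaf of $E|_S$. By the Lefschetz theorem $\pi_1(S)=\pi_1(X)$, so by Theorem~\ref{thm:simpson}$(3)$ it suffices to find the variation on $S$.

An extension of semistable bundles of degree zero is semistable. Hence one of the irreducible subquotients of $(E,\nabla)|_S$ is unstable. Choose a maximal filtration of this subquotient. If at most two graded pieces are non-zero, then $\theta\wedge\theta=0$ and Proposition~\ref{prop:int} applies. Otherwise, the rank being at most $3$, there are three pieces of rank one, and Proposition~\ref{prop:flag} applies.
\end{proof}

\begin{rem}\label{rem:flat}
If $\nabla$ is flat then $\theta\wedge\theta=0$ for every filtration. The same proof thus gives the known equivalence of $(B)$ and $(C)$ on any $X$ when no bound is put on the rank.
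\end{rem}

\begin{rem}\label{rem:limit}
In rank four, Propositions~\ref{prop:int} and~\ref{prop:flag} leave out the maximal filtrations with $\theta\wedge\theta\neq0$ whose pieces have ranks $(1,2,1)$, $(1,1,2)$ or $(2,1,1)$. There a second fundamental form may involve two independent $1$-forms, and Lemma~\ref{lem:bott} does not apply to it. We do not know whether such a connection can exist on a simply connected surface.
\end{rem}

\section{Quotients of products of curves}\label{sec:pq}

In this section $X$ is birational to $Y/\Gamma$, where $Y=C_1\times\dots\times C_n$ and $\Gamma$ acts diagonally. We first move the problem to $Y$. We then use automorphisms of the restriction of the bundle to a factor $C_i$ to construct a local system which descends to $Y/\Gamma$.

\subsection{Passing to the product}

Choose a composition $\pi:\widehat Y\to Y$ of blow-ups along smooth $\Gamma$-invariant centres such that the rational map $Y\dashrightarrow X$ becomes a morphism $q:\widehat Y\to X$. This morphism is surjective and $\Gamma$-invariant. We say that a $\Gamma$-equivariant bundle has \emph{trivial isotropy} if the stabilizer of each point acts trivially on the fibre over that point.

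\begin{lem}\label{lem:transfer}
Let $(E,\nabla)$ be a bundle with connection on $X$. There is a $\Gamma$-equivariant bundle with connection $E_Y$ on $Y$, with trivial isotropy, such that $\pi^*E_Y\cong q^*E$.
\end{lem}

\begin{proof}
We use two extension results, which do not require flatness. A bundle with connection defined outside an analytic subset of codimension at least two of a manifold extends uniquely (\cite{BH}, \cite[Proposition 2.4.2]{Pa}). An isomorphism between two bundles with connection, defined outside a nowhere dense analytic subset and compatible with the connections, extends uniquely (\cite[Lemma 2.4.1]{Pa}).

The map $\pi$ is an isomorphism over the complement of a subset of codimension at least two. So $q^*E$ defines an equivariant bundle with connection $E_Y$, together with an equivariant isomorphism $\pi^*E_Y\cong q^*E$.

Let $g\in\Gamma$ fix $y\in Y$. The fibres of each blow-up are points or projective spaces, and an automorphism of a projective space has a fixed point. So $g$ fixes a point $\hat y$ above $y$. It acts trivially on $(q^*E)_{\hat y}$, hence on $(E_Y)_y$.
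\end{proof}

\subsection{The local system attached to a factor}

Fix $i$, and write $C=C_i$ and $Y=Y'\times C$. For $y'\in Y'$ let $W_{y'}$ be the restriction of $E_Y$ to $\{y'\}\times C$. Parallel transport along a path in $Y'$ is given by a linear differential equation which depends holomorphically on the point of $C$. Hence all the $W_{y'}$ are isomorphic to one holomorphic bundle $W$ on $C$. This bundle admits a connection, although the isomorphisms need not preserve the connections induced by $\nabla$.

\begin{prop}\label{prop:levi}
If $W$ is unstable, there is an unstable $\Gamma$-equivariant flat bundle $V$ on $C$ whose pull-back to $Y$ has trivial isotropy.
\end{prop}

\begin{proof}
Let $\cG$ be the group of pairs $(g,\phi)$, where $g\in\Gamma$ and $\phi$ is a vector bundle automorphism of $W$ covering the action of $g$ on $C$. Every $g$ has a lift, since it carries $W_{y'}$ to $W_{gy'}$. We get an exact sequence of linear algebraic groups
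$$
1\longrightarrow\Aut(W)\longrightarrow\cG\longrightarrow\Gamma\longrightarrow1\,.
$$
By Mostow's theorem \cite{Mo}, $\cG=R\rtimes L$, where $R\subset\Aut(W)$ is the unipotent radical and $L$ is reductive, and every reductive subgroup of $\cG$ is conjugate under $R$ to a subgroup of $L$. Put $K=L\cap\Aut(W)$. Then $K$ is a Levi subgroup of $\Aut(W)$, and $L/K=\Gamma$.

The connections on $W$ form a non-empty finite dimensional affine space, on which $L$ acts algebraically by affine maps. As $L$ is reductive, it fixes a connection $\nabla_0$. This connection is flat because $C$ is a curve. Define
$$
V=(W\otimes W^*)^K\,.
$$
This is a direct summand of $W\otimes W^*$ preserved by $\nabla_0$. The group $L/K=\Gamma$ acts on it, preserving the connection.

We check that $V$ is unstable. Write $W=\bigoplus_aU_a\otimes W_a$, where the $U_a$ are non-zero vector spaces and the $W_a$ are pairwise non-isomorphic indecomposable bundles. The group $\prod_a\GL(U_a)$ is a Levi subgroup of $\Aut(W)$, so it is conjugate to $K$. Hence
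$$
V\cong\bigoplus_aW_a\otimes W_a^*\,.
$$
Each $W_a$ is a direct summand of $W$, so it has a connection and has degree zero. Since $W$ is unstable, some $W_a$ has a subbundle $N$ of positive degree. Then $N\otimes W_a^*$ is a subbundle of $V$ of positive degree.

Finally let $g\in\Gamma$ fix $y=(y',c)$. Its action on $W_{y'}\cong W$ is an element $\gamma\in\cG$ of finite order above $g$. Since $E_Y$ has trivial isotropy, $\gamma$ is the identity on the fibre $W_c$. Some conjugate of $\gamma$ under $R$ lies in $L$. This conjugate is again a lift of $g$, and is again the identity on $W_c$. Therefore $g$ acts trivially on $V_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
By Remark~\ref{rem:flat}, only $(A)\Rightarrow(C)$ remains to be proved. Let $E$ be an unstable bundle with connection on $X$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:nf}, the bundle $E_Y$ is unstable for the polarization $H=\sum_i\pr_i^*(\mathrm{pt})$. We have
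$$
H^{n-1}=(n-1)!\sum_i f_i\,,
$$
where $f_i$ is the class of a curve in which only the $i$-th coordinate varies. A destabilizing subsheaf thus has positive degree on some $f_i$. Restricting it to a general such curve, we see that the bundle $W$ attached to this index $i$ is unstable.

Let $V$ be given by Proposition~\ref{prop:levi}. Having trivial isotropy, the equivariant local system $\pr_i^*V$ descends to $Y/\Gamma$. Pull it back to a projective resolution $X'$ of $Y/\Gamma$, and let $V'$ be the corresponding flat bundle. The bundles $V'$ and $\pr_i^*V$ have the same pull-back to a smooth model of $Y$ dominating $X'$. Since $V$ is not nef, neither is $V'$. So $V'$ is unstable, and by Remark~\ref{rem:flat} there is a non-unitary variation on $X'$. By birational invariance there is one on $X$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Atiyah's question}

\begin{proof}[Proof of Corollary \ref{cor:atiyah}]
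Under the hypothesis of $(1)$, the bundle $E$ is semistable by Theorem~\ref{thm:rank} or Theorem~\ref{thm:pq}. It then has a flat connection $\nabla'$ by Theorem~\ref{thm:nf}.

The hypothesis of $(2)$ implies that of $(1)$. It also implies that $(E,\nabla')$ becomes trivial on a finite \'etale cover $X_1\to X$. We have $b_1(X_1)=0$, since otherwise a character of infinite order of $\pi_1(X_1)$ would induce a representation of $\pi_1(X)$ with infinite image. On $X_1$ the difference $\nabla-\nabla'$ is a matrix of holomorphic $1$-forms, so it is zero.
\end{proof}

\begin{exa}[Fermat hypersurfaces]
Let $X$ be the Fermat hypersurface of degree $d$ and dimension $n\geq2$, with affine equation $x_0^d+\dots+x_n^d=1$. It is a product-quotient (compare \cite{SK}). Indeed, let $C_i$ be the Fermat curve $u_i^d+v_i^d=1$, and put
$$
x_0=u_1\,,\quad x_1=v_1u_2\,,\quad\dots\,,\quad x_{n-1}=v_1\cdots v_{n-1}u_n\,,\quad x_n=v_1\cdots v_n\,.
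$$
This embeds the function field of $X$ in that of $C_1\times\dots\times C_n$. The image contains all the $u_i^d$, which generate the field of invariants of $(\mu_d^2)^n$. By Galois theory the image is the field of invariants of a subgroup $\Gamma\subset(\mu_d^2)^n$.

Since $X$ is simply connected, every bundle with connection on $X$ is trivial, whatever its rank. For $d>n+2$ the canonical bundle of $X$ is ample.
\end{exa}

\begin{rem}
Brunebarbe, Klingler and Totaro \cite{BKT} proved that if $H^0(X,S^m\Omega^1_X)=0$ for all $m>0$, then all linear representations of $\pi_1(X)$ have finite image. By Corollary~\ref{cor:atiyah}, a projective manifold with a non-flat connection of rank at most three therefore has a non-zero symmetric differential.
\end{rem}

\subsection{Split tangent bundles}

Let $T_X=V_1\oplus V_2$ be a holomorphic splitting of the tangent bundle of a compact K\"ahler manifold, with $V_1$ of rank one. Brunella, Pereira and Touzet \cite[Theorem 1]{BPT} proved the following alternative. If $V_2$ is integrable, the universal cover of $X$ is a product in which one factor is a curve. If it is not, $V_1$ is tangent to the fibres of a $\PP^1$-bundle $f:X\to B$. Integrability of both summands, in any rank, has recently been obtained for rationally connected projective manifolds \cite{OA}. In rank one, simple connectedness is enough.

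\begin{cor}\label{cor:split}
Let $X$ be a simply connected projective manifold with $T_X=V_1\oplus V_2$ and $\rk V_1=1$. Then $V_2$ is integrable, and $X$ is a product with $\PP^1$.
\end{cor}

\begin{proof}
Suppose that $V_2$ is not integrable, and let $f:X\to B$ be as above. The manifold $B$ is simply connected. It is Moishezon, and it is K\"ahler by integration of the square of a K\"ahler form along the fibres. So it is projective.

A local vector field $v$ on $B$ has a unique lift $\tilde v$ to $V_2$. The formula $\nabla_vs=[\tilde v,s]$ defines a connection on the bundle $f_*T_{X/B}$, which has rank $3$. Its curvature on $(v,w)$ is the bracket with the vertical vector field
$$
[\tilde v,\tilde w]-\widetilde{[v,w]}\,.
$$
By Corollary~\ref{cor:atiyah} the curvature is zero. The fibres of $f_*T_{X/B}$ are Lie algebras isomorphic to $\mathfrak{sl}_2$, which has no centre, so this vertical field is zero. Thus $V_2$ is integrable, a contradiction.

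It follows that $X$, which is its own universal cover, has a curve as a factor. This curve is compact and simply connected, so it is $\PP^1$.
\end{proof}

\end{document}
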